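\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dG}{d\Gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\no}[1]{{:}#1{:}}
\title{The M\"uller energy is a lower bound for heavy atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

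\begin{document}
\maketitle

\begin{abstract}
Frank, Lieb, Seiringer and Siedentop conjectured that the minimum of the M\"uller functional lies below the Schr\"odinger ground state energy, and proved this for two electrons. We prove it for every neutral atom of sufficiently large nuclear charge $Z$. With two spin states the gap is at least $(\frac{8\ln2-5}{12\pi^2}-o(1))Z\ln Z$. Previously the two energies were known to agree up to $o(Z^{5/3})$, with no information on the sign. We compare both with a common Hartree--Fock type state. An accumulation of orbitals at its Fermi level could spoil the many-body estimates, but we show that it would lower the M\"uller energy by more than it can lower the Schr\"odinger energy.
\end{abstract}

\section{Introduction and main result}

M\"uller's functional \cite{Mu,BB} approximates the energy of a system of electrons in terms of its one-particle density matrix. For an atom of nuclear charge $Z\in\mathbb N$, with $q$ spin states, it is
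\[
\mathcal E^{\rm M}(\gamma)=\tr\Big(-\tfrac12\Delta-\frac Z{|x|}\Big)\gamma+D(\rho_\gamma)-X(\gamma^{1/2}).
\]
Here $0\le\gamma\le1$ acts on $L^2(\R^3:\C^q)$, $\rho_\gamma$ is its density, and
\[
D(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy,\qquad
X(\Phi)=\frac12\iint\frac{|\Phi(x,y)|^2}{|x-y|}\,dx\,dy .
\]
Let $E^{\rm M}(Z)$ be its minimum under the constraint $\tr\gamma=Z$. Let $E^{\rm S}(Z)$ be the ground state energy of
\[
H_Z=\sum_{j=1}^Z\Big(-\tfrac12\Delta_j-\frac Z{|x_j|}\Big)+\sum_{j<n}\frac1{|x_j-x_n|}
\qquad\text{on }\textstyle\bigwedge^ZL^2(\R^3:\C^q).
\]

Hartree--Fock theory gives an upper bound on $E^{\rm S}$. Frank, Lieb, Seiringer and Siedentop \cite{FLSS} conjectured that M\"uller theory gives a lower bound. They proved this for two electrons and noted that their argument fails for more.

Later work shows that M\"uller theory is close to the many-body theory in several respects. Frank, Meng, Nam and Siedentop \cite{FMNS} proved, under a spectral assumption, that the eigenvalues of M\"uller minimizers obey the $k^{-8/3}$ law found by Sobolev \cite{So} for Schr\"odinger ground states. Siedentop \cite{Si09} proved that $E^{\rm S}(Z)-E^{\rm M}(Z)=o(Z^{5/3})$, at the precision of the known asymptotics of $E^{\rm S}$ \cite{FS,Ba,GS}. The sign of this difference is decided by correlation effects, which are far smaller than that error term.

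The closest earlier work is \cite{Si26}. There Siedentop proves that in the homogeneous gas with Fermi momentum $k_F$ the M\"uller functional gains $\frac3{4\pi^2}\ln k_F+O(1)$ per particle over the Fermi sea. For $q=2$ this exceeds the prediction of Gell-Mann and Brueckner \cite{GB}, which he presents as evidence for the conjecture. That paper contains no statement about atoms and no bound on the many-body energy. Our main result settles the conjecture for heavy neutral atoms.

\begin{theorem}[Lower bound]\label{th:main}
For every fixed $q$,
\begin{equation}\label{eq:main}
\liminf_{Z\to\infty}\frac{E^{\rm S}(Z)-E^{\rm M}(Z)}{Z\ln Z}\ \ge\ \frac1{4\pi^2}-\frac{q(1-\ln2)}{3\pi^2}.
\end{equation}
The right side is positive for $q=1,2$, and equals $(8\ln2-5)/(12\pi^2)$ for $q=2$. In these cases $E^{\rm M}(Z)<E^{\rm S}(Z)$ for all sufficiently large $Z$.
\end{theorem}

The conclusion persists if $E^{\rm M}$ is replaced by the larger quantity $E^{\rm M}+Z/8$, which is interpreted as the binding energy in \cite{FLSS}. We do not obtain an explicit threshold for $Z$, we do not claim that \eqref{eq:main} is sharp, and we make no claim about ions or molecules.

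Both terms in \eqref{eq:main} come from excitation energies between $Z$ and $Z^{4/3}$. The three theorems below are the main ingredients of the proof.

\subsection*{The reference state}

Let $\gamma_*$ be a M\"uller minimizer and $\rho_*$ its density. Put
\[
\phi=Z|x|^{-1}-\rho_**|x|^{-1},\qquad U=\phi-C_0,\qquad h=-\tfrac12\Delta-U,
\]
with a constant $C_0$ chosen in Section \ref{sec:local}. We take $h$ with Dirichlet conditions on a ball $\mathcal O$ about the origin. Its radius is at least $2$, and so large that confining $H_Z$ to $\mathcal O$ raises $E^{\rm S}$ by less than $1$. No estimate will depend on $\mathcal O$.

Let $P$ minimize $\tr h\gamma-X(\gamma)$ over $0\le\gamma\le1$ on $L^2(\mathcal O:\C^q)$, with no constraint on the trace. Define
\[
K(x,y)=\frac{P(x,y)}{|x-y|},\qquad F=h-K,\qquad E^0=\tr hP-X(P)-D(\rho_*).
\]
We shall see that $P=1(F<0)$. Write $Q=1-P$ and $\Pi_E=1(|F|\le E)$.

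The global scales are $\ell=Z^{-1/3}$, $\kappa=Z^{2/3}$ and $R=Z^{-1/6}$. A \emph{dyadic radius} is a number $r=2^n/Z$ with $n\ge0$. Let $B_r=\{|x|\le r\}$ and $\cS_r=B_r\setminus B_{r/2}$, except that $\cS_{1/Z}=B_{1/Z}$. With the notation $\{t\}=\min(t,1/t)$, we attach to $r$ the local scales
\[
k=\min\big((Z/r)^{1/2},r^{-2}\big),\quad \ve=k^2r=\min(Z,r^{-3}),\quad
\Lambda=\max\big(1,(\ell/r)^{1/2}\big),\quad\zeta=\{r/\ell\}.
\]
Thus $k$ is the local Fermi momentum and $\ve$ is the energy resolution of our estimates. One checks that
\begin{equation}\label{eq:id}
\Lambda k\zeta=\ell\ve,\qquad\Lambda^2k^2r^3=\zeta/\ell .
\end{equation}

\begin{theorem}[Local spectral estimates]\label{th:local}
There are constants $C_0,r_1>0$ such that the following holds for large $Z$ and dyadic $r$.
\begin{enumerate}
\item[(i)] $\rho_P\lesssim k^3$ on $\cS_r$, and $\|1_{\cS_r}K\|^2\lesssim k^3r$.
\item[(ii)] If $r\le r_1$ and $E>0$, then $\rho_{\Pi_E}\lesssim\Lambda k\max(E,\ve)+E^{3/2}$ on $\cS_r$.
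\item[(iii)] If $r\le r_1$ is the smallest dyadic radius with $r\ge|z|+s$, then
\[\|1_{B(z,s)}\Pi_\ve\|^2\lesssim\Lambda\ve\min(s/k,s^3k).\]
\end{enumerate}
\end{theorem}

The proof, in Section \ref{sec:local}, uses virial and Morawetz \cite{Mo} multipliers. Section \ref{sec:semi} supplements it by asymptotic formulas in the region $|x|\asymp\ell$.

\subsection*{The gain in M\"uller theory}

Define
\begin{equation}\label{eq:G}
G=\sup_\Phi\big[\tr K(\Phi-\Phi^2)-\tr F(\Phi^2-P)\big]\ge0,
\end{equation}
where $0\le\Phi\le1$ runs over finite rank operators with range in $H^1_0(\mathcal O)$.

\begin{theorem}[M\"uller gain]\label{th:gain}
We have $E^{\rm M}(Z)\le E^0-G$ and $G\ge(\frac1{4\pi^2}-o(1))Z\ln Z$.
\end{theorem}

This is proved in Section \ref{sec:gain}. The trial state is an operator version of the occupation profile in \cite{Si26}.

\subsection*{The gain in Schr\"odinger theory}

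\begin{theorem}[Many-body estimate]\label{th:corr}
As $Z\to\infty$,
\[
E^{\rm S}(Z)\ge E^0-\frac{q(1-\ln2)}{3\pi^2}Z\ln Z-o(Z\ln Z+G).
\]
\end{theorem}

A term of order $Z\ln Z$ in the atomic correlation energy was predicted by formal expansions \cite{KR,BCGP}. Rigorous lower bounds of this precision were obtained for fermions on a torus with mean-field scaling, see \cite{HPR,CHN}. From Christiansen, Hainzl and Nam \cite{CHN} we take the idea of completing a square with cubic operators and bounding these by an anticommutator. The latter step is one of Erdahl's representability conditions \cite{Er}.

For an atom we have no translation invariance and no lower bound on the spectral gap of $F$. The error term $o(G)$ is what allows us to do without a gap. We never bound $G$ from above, since a large $G$ only helps in Theorem \ref{th:main}. Theorem \ref{th:corr} is proved in Section \ref{sec:corr}, and Theorem \ref{th:main} in Section \ref{sec:end}.

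\medskip\noindent\emph{Notation.} We write $p=-i\nabla$, and $\|\cdot\|_2$ for $L^2$ and Hilbert--Schmidt norms. Constants in $\lesssim$ and $\asymp$ may depend on $q$ and on cutoff profiles that are fixed before $Z\to\infty$. We write $F\psi_j=e_j\psi_j$, with $(\psi_j)$ an orthonormal basis, and $\omega_j=|e_j|$. The indices $\mathsf p$ and $\mathsf h$ run over $e_j>0$ and $e_j<0$, respectively. Finally $\cL=[F,\cdot\,]$, which multiplies the $\mathsf{ph}$ matrix element of an operator by $\omega_{\mathsf p}+\omega_{\mathsf h}$.

\section{Proof of Theorem \ref{th:local}: Local spectral estimates}\label{sec:local}

\subsection{The mean field}

By \cite{FLSS}, $\mathcal E^{\rm M}$ is convex, $\gamma_*$ exists, $\rho_*$ is radial, and the minimal energy is non-increasing in $\tr\gamma$. Hence for some $\mu\le0$ the operator $\gamma_*$ minimizes $\mathcal E^{\rm M}(\gamma)-\mu\tr\gamma$ without trace constraint. This functional equals $\mathcal J(\gamma)+D(\rho_\gamma-\rho_*)-D(\rho_*)$, where
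\[
\mathcal J(\gamma)=\tr(\tfrac12p^2-\phi-\mu)\gamma-X(\gamma^{1/2}).
\]
Since $\mathcal J$ is convex and $D(\rho_\gamma-\rho_*)$ is quadratic, $\gamma_*$ minimizes $\mathcal J$, and
\begin{equation}\label{eq:dual}
E^{\rm M}(Z)=\min\mathcal J-D(\rho_*)+\mu Z .
\end{equation}

Let $Z(t)=\int_{|x|>t}\rho_*$, and define $Z^{\rm TF}(t)$ likewise for the neutral Thomas--Fermi density $\rho^{\rm TF}$. We use the screened potential estimate of Frank, Nam and Van Den Bosch \cite[Theorem 2]{FNV}. By Newton's theorem it says that, for some $0<\epsilon_0<1$ and all $Z\ge1$, $t>0$,
\begin{equation}\label{eq:fnv}
|Z(t)-Z^{\rm TF}(t)|\lesssim t^{-3+\epsilon_0}+t .
\end{equation}
(The paper \cite{FNV} is written without spin, and notes that its results and methods carry over to the case with spin.)

The Thomas--Fermi potential $\phi^{\rm TF}$ is $\kappa^2$ times a fixed positive function of $x/\ell$, smooth away from $0$, and $Z^{\rm TF}(t)\asymp\min(Z,t^{-3})$, see \cite{LS}. Use \eqref{eq:fnv} for $t\ge\ell$ and the monotonicity of $Z(t)$ for $t\le\ell$. This gives $Z(t)\asymp\min(Z,t^{-3})$ for $t\le2r_0$, with a small constant $r_0$. Since $\phi(x)=\int_{|x|}^\infty Z(t)t^{-2}dt$, we obtain
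\begin{equation}\label{eq:phi}
\phi\asymp\min(Z/|x|,|x|^{-4}),\qquad|\nabla\phi|\lesssim\phi/|x|\qquad\text{for }|x|\le r_0 .
\end{equation}
Moreover $0\le\phi\lesssim1$ for $|x|\ge r_0$, and $|\phi-\phi^{\rm TF}|\lesssim|x|^{-4+\epsilon_0}+1$.

The minimizer $P$ exists. Indeed, by Hardy's inequality $X(\gamma)\le\|\gamma\|_2\|p\gamma\|_2$, and the Dirichlet Laplacian has compact resolvent. The energy of a competitor $\gamma$ exceeds that of $P$ by $\tr F(\gamma-P)-X(\gamma-P)$. Taking $\gamma=1(F<0)$ and $\gamma=1(F\le0)$ shows that both equal $P$, as in \cite{BLLS}. In particular $0$ is not an eigenvalue of $F$.

\subsection{Bounds on the densities}

Let $(\gamma,\Phi,v)$ be either $(\gamma_*,\gamma_*^{1/2},\phi+\mu)$ or $(P,P,U)$, and let $\rho=\rho_\gamma$. Compare $\gamma$ with $\chi\gamma\chi$, where $\chi=1-t\theta^2$ and $t\downarrow0$. For $\gamma_*$ use $X((\chi\gamma\chi)^{1/2})\ge X(\chi\gamma^{1/2}\chi)$ from \cite[Lemma 3]{FLSS}. The result is
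\begin{equation}\label{eq:var}
\tfrac12\tr(p^2\theta\gamma\theta)\le\int\big(\theta^2v+\tfrac12|\nabla\theta|^2\big)\rho+\iint\frac{\theta(x)^2|\Phi(x,y)|^2}{|x-y|}\,dx\,dy .
\end{equation}
The last term is at most $\frac14\tr(p^2\theta\gamma\theta)+\int\theta^2\rho$.

First take $\theta=1$ outside $B_{r_0}$ and $\theta=0$ on $B_{r_0/2}$. Since $Z(r_0)\asymp Z(r_0/2)\asymp1$, we get $|\mu|\lesssim1$.

Next put $\bar k=\max(k,1)$ on $\cS_r$ and $\mathsf B_z=B(z,1/(20\bar k(z)))$. Let $m=\sup_z\int_{\mathsf B_z}\rho<\infty$. Take $\theta=1$ on $\mathsf B_z$, supported in the doubled ball. Near the origin use $Z/|x|\le p^2/8+2Z^2$. Then \eqref{eq:var} gives $\tr(p^2\theta\gamma\theta)\lesssim\bar k^2m$. The Lieb--Thirring inequality yields $m^{5/3}\lesssim m$, so $m\lesssim1$. By Hardy's inequality and a covering argument,
\begin{equation}\label{eq:ball}
\int_{\mathsf B_z}\frac{\rho(y)\,dy}{|y-z|^2}\lesssim\bar k^2,\qquad
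\int_{B(z,s)}\rho\lesssim(s\bar k)^2+(s\bar k)^3\quad\text{if }2s\le\max(|z|,1/Z).
\end{equation}
In particular $Z/|x|-\phi\le\int\rho_*(y)|y|^{-1}dy\lesssim\kappa^2$.

Since $|P(x,y)|^2\le\rho_P(x)\rho_P(y)$ and $\int|P(x,y)|^2dy=\rho_P(x)$, \eqref{eq:ball} gives
\begin{equation}\label{eq:KHS}
\int\frac{|P(x,y)|^2}{|x-y|^2}\,dy\lesssim\bar k(x)^2\rho_P(x).
\end{equation}
Hence \eqref{eq:var} implies $-\frac14\Delta\rho_P\le(U+C\bar k)\rho_P$ in the sense of distributions. The local bound for subsolutions, rescaled to $\mathsf B_z$, gives $\rho_P\lesssim\bar k^3$.

The constants so far do not depend on $C_0\ge0$. Fix $C_0\ge|\mu|$ so large that $\Delta\rho_P\ge\rho_P$ for $|x|>1$. Then $\rho_P\lesssim e^{-|x|}$ there, which proves the first bound in (i). The second follows from $|K\psi(x)|^2\le\rho_P(x)\int|\psi(y)|^2|x-y|^{-2}dy$. In particular
\[
\|K\|\lesssim Z,\qquad\|1_{\cS_r}K\|\lesssim\ve\quad(r\le1).
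\]
Fix $r_1<1/8$ so that \eqref{eq:phi} holds for $U$ on $B_{8r_1}$.

\subsection{Proof of (ii) and (iii)}

Let $\psi\in\Ran\Pi_E$ be normalized. For (ii) it suffices to bound $|\psi(z)|^2$ for $E\ge\ve$. For compactly supported $u\in H^2$ and smooth real $a$,
\begin{equation}\label{eq:mult}
\Re\langle hu,(2\nabla a\cdot\nabla+\Delta a)u\rangle=\int\Big(\nabla\bar u\cdot(\nabla^2a)\nabla u-\tfrac14(\Delta^2a)|u|^2+\nabla a\cdot\nabla U\,|u|^2\Big).
\end{equation}

\emph{Step 1.} We claim that for $\ve\le E\le k^2$,
\begin{equation}\label{eq:virial}
\mathfrak m^2:=\|1_{B_{4r}}\psi\|^2\lesssim\Lambda rE/k .
\end{equation}
For $r\ge\ell$ the right side is at least $1$. For $r<\ell$ put $d=\min(\ell,Z/E)\ge r$. Let $u=\vartheta\psi$, with $\vartheta=1$ on $B_{4d}$ and supported in $B_{8d}$. By the IMS formula, $\nabla\psi$ has norm $\lesssim(Z/d)^{1/2}$ on $\supp\nabla\vartheta$. Therefore
\[
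\|hu\|\lesssim E+Z^{1/2}d^{-3/2}\lesssim E,\qquad
\||x|\nabla u\|^2\lesssim d^2E+Zd+1\lesssim\kappa .
\]
Take $a=|x|^2/2$ in \eqref{eq:mult} and insert $\|\nabla u\|^2=2\langle u,(h+U)u\rangle$. This gives $\int(2U+x\cdot\nabla U)|u|^2\lesssim EZ^{1/3}$. Since $2U+x\cdot\nabla U\ge Z/|x|-C\kappa^2$, we get $\mathfrak m^2\lesssim rE/\kappa$. This is \eqref{eq:virial}.

\emph{Step 2.} Let $r>1/Z$ and $\ve\le E\le k^2$. Let $u=\vartheta\psi$, with $\vartheta=1$ for $r/8\le|x|\le2r$ and supported in $r/16\le|x|\le3r$. The IMS formula and (i) give
\[
\|\nabla u\|\lesssim k\mathfrak m+E/k,\qquad\|hu\|\lesssim E+k\mathfrak m/r .
\]
Take $a=(|x-z|^2+s^2)^{1/2}$. Then $|\nabla a|\le1$, $\Delta a\le3/|x-z|$, $\nabla^2a\ge s^2a^{-3}$ and $-\Delta^2a=15s^4a^{-7}$. By \eqref{eq:mult}, Hardy's inequality and \eqref{eq:virial},
\[
\int\Big(\frac{s^2|\nabla u|^2}{a^3}+\frac{s^4|u|^2}{a^7}\Big)\lesssim\|hu\|\|\nabla u\|+\frac{k^2}r\mathfrak m^2\lesssim\Lambda kE .
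\]
Letting $s\to0$ gives $|\psi(z)|^2\lesssim\Lambda kE$ on $\cS_r$. If $1/k\le s\le r/8$ and $z$ is as in (iii), then $U\asymp k^2$ on $B(z,2s)$. Testing $U=\frac12p^2-h$ with a localization of $u$ gives
\[
k^2\int_{B(z,s)}|u|^2\lesssim\int_{B(z,2s)}\big(|\nabla u|^2+s^{-2}|u|^2\big)+k^{-2}\|hu\|^2\lesssim s\Lambda kE .
\]

\emph{Step 3.} On a ball $B$ about $z$ of radius $d=\frac1{20}\min(1/k,E^{-1/2})$, elliptic regularity gives $|\psi(z)|^2\lesssim d^{-3}\|1_B\psi\|^2+d\|1_Bh\psi\|^2$. This proves (ii) for $E\ge k^2$. Together with \eqref{eq:virial} it proves (ii) for $r=1/Z$. Finally, (iii) follows from (ii) if $s\le1/k$. For $s>1/k$ it follows from Step 2 if $s\le r/8$, and from \eqref{eq:virial} if $s>r/8$. \qed

\subsection{Consequences}

By (i), (ii) and \eqref{eq:id},
\begin{equation}\label{eq:hole}
\rho_{P\Pi_E}\lesssim\varrho(E):=\Lambda k\min\big(\max(E,\ve),k^2\big)\quad\text{on every }\cS_r,
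\end{equation}
and
\begin{equation}\label{eq:count}
\tr(1_{\cS_r}\Pi_\ve)\lesssim r^3\Lambda k\ve=\kappa\zeta^2\qquad(r\le r_1).
\end{equation}
For $r\lesssim\ell$, the bounds in (ii) and \eqref{eq:hole} also hold for the averages over $B_r$, by summing a geometric series.

We shall also need the $f$-sum rule. Let $g$ be real and supported in $B(z,s)$, with $s\le1$ and $|\nabla g|\lesssim1/s$. Computing $\tr P[g,[F,g]]$ in two ways gives
\begin{equation}\label{eq:fsum}
2\|\cL^{1/2}QgP\|_2^2=\int|\nabla g|^2\rho_P+\iint\frac{|P(x,y)|^2(g(x)-g(y))^2}{|x-y|}\lesssim s^{-2}\int_{B(z,s)}\rho_P .
\end{equation}

\section{Further estimates near the Fermi level}\label{sec:semi}

A \emph{cutoff at scale $r$} is a function $\theta_0(x/r)$ with a fixed $\theta_0\in C_c^\infty(\R^3\setminus\{0\})$, $0\le\theta_0\le1$. Given such a $\theta$, we denote by $\tilde\theta$ another one that equals $1$ near $\supp\theta$. We denote by $\tilde U$ a Lipschitz extension of $U|_{\supp\theta}$ with the same infimum and supremum and with $|\nabla\tilde U|\lesssim k^2/r$.

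\subsection{A lower bound on the exchange operator}

We use the representation
\begin{equation}\label{eq:Kfourier}
K=\int e^{-i\eta\cdot x}Pe^{i\eta\cdot x}\frac{d\eta}{2\pi^2|\eta|^2}\ge0 .
\end{equation}

\begin{lemma}\label{lem:K}
Let $Z^{-5/9}\le r\le8R$ and let $\theta$ be a cutoff at scale $r$.
\begin{enumerate}
\item[(a)] Let $f=f_0(p/k)$, with $f_0\in C_c^\infty$ fixed and $0\le f_0\le1$. Suppose that $\frac12p^2\le\inf\tilde U-ck^2$ on $\supp f$, where $c>0$. Then $\|Q\theta f\|\lesssim(kr)^{-1}$ and $\|Q\theta f\|_2^2\lesssim kr$.
\item[(b)] For $\psi\in\Ran\Pi_\ve$ we have $k\|\theta\psi\|^2\lesssim\langle\psi,K\psi\rangle+(kr^2)^{-1}\|\psi\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use the argument of Davis and Kahan \cite{DK}. Let $p_0$ be the maximum of $|p|$ on $\supp f$, and put $F_0=\frac12\min(p^2,p_0^2)-\tilde U\le-ck^2$. The operator
\[
Y=F\theta f-\theta fF_0=[\tfrac12p^2,\theta]f-\theta[\tilde U,f]-K\theta f
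\]
satisfies $\|Y\|\lesssim k/r$ and $\|Y\|_2\lesssim(k/r)(kr)^{3/2}$. The claim follows from $Q\theta f=\int_0^\infty e^{-tF}QYe^{tF_0}dt$.

(b) Take $f$ as in (a), with $f_0=1$ near $0$. Then $P\ge\frac12\theta f^2\theta-C(kr)^{-2}$. Insert this in \eqref{eq:Kfourier}, restricted to a large ball $|\eta|\lesssim k$. For every fixed $A$ there are $c_A,C_A>0$ with
\[
K\ge c_Ak\,\theta\,1(|p|\le Ak)\,\theta-C_A(kr^2)^{-1}.
\]
The IMS formula gives $\|p\theta\psi\|^2\lesssim k^2\|\theta\psi\|^2+r^{-2}\|\psi\|^2$. Now use $1(|p|\le Ak)\ge1-p^2/(Ak)^2$ with $A$ large.
\end{proof}

\subsection{Asymptotics in the bulk}

In this subsection all cutoffs are at scale $\ell$. They are supported in the interior of an annulus $\Sigma$ which is $\ell$ times a fixed annulus. Put $k_F=(2\phi^{\rm TF})^{1/2}$, so that $\rho^{\rm TF}=qk_F^3/(6\pi^2)$ and $2U=k_F^2+o(\kappa^2)$ on $\Sigma$. Define
\[
[\psi]=\|1_\Sigma\psi\|+Z^{-5/6}\|1_\Sigma K\psi\| .
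\]
We have $\|1_\Sigma K\|\lesssim Z^{5/6}$, and $\|1_\Sigma K\|_2^2\lesssim Z^{7/3}$ by \eqref{eq:KHS}. Hence Theorem \ref{th:local} gives, for $Z\le E\le\kappa^2$,
\begin{equation}\label{eq:sums}
\sum_{\omega_j\le E}[\psi_j]^2\lesssim\ell E,\qquad\sum_{e_j\le\kappa^2}[\psi_j]^2\lesssim Z,\qquad\sum_{e_j\le\kappa^2}\frac{[\psi_j]^2}{\omega_j+Z}\lesssim\ell\ln Z .
\end{equation}
For $e_j\le\kappa^2$, the IMS formula and the eigenvalue equation give
\begin{equation}\label{eq:ell}
\|p\theta\psi_j\|\lesssim\kappa[\psi_j],\qquad\|(h-e_j)\theta\psi_j\|+\|[F,\theta]\psi_j\|\lesssim Z[\psi_j].
\end{equation}
Suppose in addition that $1-f^+$ is a fixed $C_c^\infty$ function of $p/\kappa$, and that $\frac12p^2\ge\sup\tilde U+e_j+c\kappa^2$ on $\supp f^+$. Then
\begin{equation}\label{eq:high}
\|f^+\theta\psi_j\|\lesssim\ell[\psi_j].
\end{equation}
Indeed, for $u=f^+\theta\psi_j$ we have $c\kappa^2\|u\|^2\le\langle u,(\frac12p^2-\tilde U-e_j)u\rangle\lesssim Z[\psi_j]\|u\|$, by \eqref{eq:ell} and $\|[\tilde U,f^+]\|\lesssim Z$. We fix a smooth compactly supported function $\chi_0$ of $p/\kappa$ that equals $1$ on a very large ball. Then \eqref{eq:high} applies, for all $e_j\le\kappa^2$, with an $f^+$ equal to $1$ on $\supp(1-\chi_0)$.

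Finally let $A=\theta e^{i\eta\cdot x}a(p)\theta$, where $a$ is a $C_c^\infty$ function of $p/\kappa$. Then
\begin{equation}\label{eq:comm}
[F,A]=\theta e^{i\eta\cdot x}(\eta\cdot p)a(p)\theta+Y,\qquad\|Y\psi\|+\|Y^*\psi\|\lesssim(Z+|\eta|^2)[\psi].
\end{equation}
Here $Y$ collects the commutators of $p^2$ with $\theta$ and of $\tilde U$ with $a$, the term $\frac12|\eta|^2A$, and $[K,A]$. For fixed support, the constant is controlled by finitely many derivatives of the profile of $a$.

\begin{lemma}\label{lem:weyl}
Fix $\delta>0$. Let $N_\theta=\int\theta^2\rho^{\rm TF}$ and $\Gamma_y(w)=(2\pi)^{-3}\int_{|p|<k_F(y)}e^{ip\cdot w}dp$.
\begin{enumerate}
\item[(a)] $\iint\theta(y)^2|P(x,y)-\Gamma_y(x-y)1_{\C^q}|^2dx\,dy=o(Z)$. In particular $\tr P\theta^2=N_\theta+o(Z)$.
\item[(b)] $K\ge\theta^2k_F/\pi-o(\kappa)$ as forms on $\Ran\Pi_E$, for $E=Z^{4/3-\delta}$.
\item[(c)] Fix $\chi\in C_c^\infty(1,2)$ with $\chi\ge0$ and $\int\chi=1$. Uniformly in $Z^{1+\delta}\le E\le Z^{4/3-\delta}$,
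\[
\tr\big(\theta^2k_F^2\,\chi(F/E)\big)=3EN_\theta+o(EZ).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a small $\tau>0$. Write $\theta^2=\sum\theta_n^2$ as a finite sum, with $|k_F-k_n|\le\tau\kappa$ on $\supp\theta_n$ for constants $k_n$. Let $f_n$ decrease from $1$ to $0$ as $|p|$ goes from $k_n-3\tau\kappa$ to $k_n-2\tau\kappa$. Let $f_n^+$ increase from $0$ to $1$ between $k_n+2\tau\kappa$ and $k_n+3\tau\kappa$. In (a) and (b) we let $Z\to\infty$ first and then $\tau\to0$.

(a) Lemma \ref{lem:K}(a) gives $\|Q\theta_nf_n\|_2^2=o(Z)$. By \eqref{eq:high} and \eqref{eq:sums}, $\|P\theta_nf_n^+\|_2^2=o(Z)$. Also $\|[\theta_n,f_n]\|_2^2=o(Z)$. The remaining momenta form a shell of volume $O(\tau\kappa^3)$. Therefore
\[
\|(P-f_n)\theta_n\|_2^2\le C\tau\kappa^3\|\theta_n\|_2^2+o(Z).
\]
Replacing the kernel of $f_n$ by $\Gamma_y$ costs the same amount. Now sum over $n$.

(b) The operator $\Gamma=\sum\theta_nf_n^2\theta_n$ satisfies $0\le\Gamma\le1$ and $\|Q\Gamma\|=o(1)$. Hence $P\ge P\Gamma P\ge\Gamma-o(1)$. Restricting \eqref{eq:Kfourier} to a large ball $|\eta|\le C\kappa$ gives
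\[
K\ge\sum_n\theta_nK_n(p)\theta_n-o(\kappa),\qquad K_n(p)=\int_{|\eta|\le C\kappa}\frac{f_n(p+\eta)^2}{2\pi^2|\eta|^2}\,d\eta .
\]
We have $\int_{|p'|<|p|}(2\pi^2|p-p'|^2)^{-1}dp'=|p|/\pi$. So $K_n(p)\ge k_n/\pi-C\tau^{1/4}\kappa$ on the shell $||p|-k_n|\le\tau^{1/2}\kappa$. For normalized $\psi\in\Ran\Pi_E$,
\[
\|(p^2-k_n^2)\theta_n\psi\|\le C\tau\kappa^2\|\theta_n\psi\|+o(\kappa^2).
\]
Thus the part of $\theta_n\psi$ outside that shell has squared norm at most $C\tau\|\theta_n\psi\|^2+o(1)$. This proves (b).

(c) We use a localized Thomas--Reiche--Kuhn sum rule. Let $f(e)=\int_e^\infty\chi(e'/E)de'$, and consider the vector operators
\[
\mathsf a=\theta p\chi_0\theta,\qquad\mathsf x=x\tilde\theta,\qquad\mathsf v=i[F,\mathsf x].
\]
We compute $I=\sum_{m=1}^3\tr f(F)\,i[\mathsf a_m,\mathsf x_m]$ in two ways. First, the sum of the commutators is $\theta\,{\rm div}(p\chi_0)\theta$. Also $f=E$ on $(-\infty,0]$ and $f=0$ on $[2E,\infty)$. By \eqref{eq:high}, \eqref{eq:sums} and (a), $I=3EN_\theta+o(EZ)$.

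Second, in the eigenbasis,
\[
I=-\sum_{j,n}\frac{f(e_n)-f(e_j)}{e_n-e_j}\,\mathsf v_{nj}\cdot\mathsf a_{jn},\qquad
-\frac{f(e_n)-f(e_j)}{e_n-e_j}=\chi(e_j/E)+r_{nj}(e_n-e_j).
\]
Here $|r_{nj}|\lesssim(E+\omega_j+\omega_n)^{-1}$, and $r_{nj}=0$ unless $\min(e_j,e_n)\le2E$. For $e_j\le\kappa^2$, \eqref{eq:ell} and \eqref{eq:comm} give
\[
\|\mathsf v\psi_j\|\lesssim\kappa[\psi_j],\qquad\|[F,\mathsf a]\psi_j\|\lesssim\kappa Z[\psi_j].
\]
By the Schwarz inequality and \eqref{eq:sums}, the terms with $r_{nj}$ contribute $O(\kappa^2Z\ell\ln Z)=O(Z^2\ln Z)=o(EZ)$.

The other terms give $\sum_j\chi(e_j/E)\langle\mathsf a\psi_j,\mathsf v\psi_j\rangle$. We have $\theta\mathsf v=\theta p-i\theta[K,\mathsf x]$ and $\|[K,\mathsf x]\psi\|\lesssim Z^{1/2}[\psi]$. For $0<e_j\le2E$, \eqref{eq:ell} and \eqref{eq:high} therefore give
\[
\langle\mathsf a\psi_j,\mathsf v\psi_j\rangle=\|p\theta\psi_j\|^2+o(\kappa^2)[\psi_j]^2=\|k_F\theta\psi_j\|^2+o(\kappa^2)[\psi_j]^2 .
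\]
By \eqref{eq:sums} these errors add up to $o(\kappa^2\ell E)=o(EZ)$.
\end{proof}

\section{Proof of Theorem \ref{th:gain}: M\"uller gain}\label{sec:gain}

\subsection{The trial state}

Since $X$ is a positive quadratic form, $X(\Phi)\ge\tr K\Phi-X(P)$. Take $\gamma=\Phi^2$ in \eqref{eq:dual} and use $-C_0\le\mu\le0$. This gives
\[
E^{\rm M}(Z)\le\tr h\Phi^2-\tr K\Phi+X(P)-D(\rho_*)=E^0+\tr F(\Phi^2-P)-\tr K(\Phi-\Phi^2).
\]
Hence $E^{\rm M}(Z)\le E^0-G$.

Fix $\delta>0$ and a cutoff $\theta$ at scale $\ell$. Put $E_-=Z^{1+\delta}$, $E_+=Z^{4/3-\delta}$ and $W=\theta^2k_F/\pi$. Let $\varphi(e)=(2e)^{-1/2}\vartheta(e)$, where $0\le\vartheta\le1$ is supported in $[E_-,E_+]$, equals $1$ on $[2E_-,E_+/2]$, and satisfies $|\vartheta'|\lesssim1/e$. Writing $\varphi$ for $\varphi(F)$, we choose
\[
\Phi=P+\Xi,\qquad\Xi=\varphi W\varphi .
\]
Then $\Xi=Q\Xi Q\ge0$ and $\|\Xi\|=o(1)$. By \eqref{eq:sums}, $\kappa\tr\Xi\lesssim Z\ln Z$. Since $0\le F\varphi^2\le\frac12$, we have $\tr F\Xi^2\le\frac12\tr W^2\varphi^2$. Lemma \ref{lem:weyl}(b) now gives
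\[
G\ge\tr W\varphi W\varphi-\tfrac12\tr W^2\varphi^2-o(Z\ln Z)
=\tfrac12\tr W^2\varphi^2-\tfrac12\|[W,\varphi]\|_2^2-o(Z\ln Z).
\]
We have $|\varphi(e)-\varphi(e')|\lesssim|e-e'|\,\hat e^{-3/2}$, where $\hat e$ is the smaller of those among $e,e'$ that lie in $[E_-,E_+]$. By \eqref{eq:ell} and \eqref{eq:sums},
\[
\|[W,\varphi]\|_2^2\lesssim\sum_{E_-\le e_j\le E_+}e_j^{-3}\kappa^2Z^2[\psi_j]^2\lesssim Z^3/E_-^2=o(Z).
\]
With $\chi$ as in Lemma \ref{lem:weyl}(c), we have $\varphi(e)^2\ge\int_{2E_-}^{E_+/4}\chi(e/E)(2E^2)^{-1}dE$. That lemma, applied to $\theta^2$, yields
\[
G\ge\frac3{4\pi^2}\Big(\frac13-2\delta\Big)N_{\theta^2}\ln Z-o(Z\ln Z).
\]
The ratio $N_{\theta^2}/Z$ is independent of $Z$ and can be made arbitrarily close to $1$. Letting $\delta\to0$ proves Theorem \ref{th:gain}. \qed

\subsection{What the gain controls}

Other trial states show that $G$ controls the excitations of low energy. For $0\le\nu\le1$ commuting with $P$, put
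\[
\cR(\nu)=Z+G+\tr|F|\nu+\ell^{-1}\tr\nu .
\]

\begin{lemma}\label{lem:abs}
For dyadic $r\le8R$,
\[
k\tr(1_{B_r}\nu)\lesssim\cR(\nu),\qquad r^{-1}\tr(1_{B_r}\nu)\lesssim Z^{-1/6}\cR(\nu).
\]
Moreover $\tr(1_{B_R}\nu)\lesssim\kappa+Z^{-1/2}\tr|F|\nu$.
\end{lemma}

\begin{proof}
For $E>0$ put $\nu_<=\Pi_E\nu\Pi_E$ and $\nu_>=\Pi_E^\perp\nu\Pi_E^\perp$. Then
\begin{equation}\label{eq:split}
\nu\le2\nu_<+2\nu_>,\qquad\nu_<\le\Pi_E,\qquad\tr\nu_>\le E^{-1}\tr|F|\nu .
\end{equation}
On the shell $\cS_r$ we use this with $E=\ve\ge k$. The last claim then follows from \eqref{eq:count} by summation.

For the first claim it suffices to treat $\cS_r$ in place of $B_r$, and $\nu_<$ in place of $\nu$. If $r\le Z^{-5/9}$, then \eqref{eq:count} gives the bound $k\kappa\zeta^2\le Z$. Otherwise $(kr^2)^{-1}\le\ell^{-1}$, and by Lemma \ref{lem:K}(b) it remains to bound $\tr K\nu_<$. Take $\Phi=P+\frac12(Q-P)\nu_<$ in \eqref{eq:G}. Then $\Phi-\Phi^2\ge\frac14\nu_<$ and $\tr F(\Phi^2-P)\le\tr|F|\nu$. Thus $\tr K\nu_<\le4G+4\tr|F|\nu$.

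If $r\ge Z^{-2/3}$, the second claim follows from the first, since $kr\gtrsim Z^{1/6}$. If $r<Z^{-2/3}$, use \eqref{eq:split} with $E=Z^{7/6}$. Then $(rE)^{-1}\le Z^{-1/6}$ and $r^{-1}\tr(1_{B_r}\Pi_E)\lesssim r^2\Lambda kE\le Z^{5/6}$.
\end{proof}

\begin{lemma}\label{lem:thin}
Let $\theta$ be a cutoff at scale $\ell$, $w=Z/\ln^4Z$ and $Q_w=Q\Pi_w$. Then
\[
\ell^{-1}\ln Z\,\tr(\theta^2Q_w)=o(Z\ln Z+G).
\]
\end{lemma}

\begin{proof}
Let $M=Q_w\tilde\theta^2Q_w$, so that $\tr M\lesssim\kappa$. Lemma \ref{lem:K}(b) gives $\tr KM\ge c\kappa\|M\|_2^2-C\kappa$. Take $\Phi=P+tM$ with $t=c\kappa/(4w)=o(1)$. Then $G\ge\frac t2\tr KM-t^2w\|M\|_2^2$, and so $\|M\|_2^2\lesssim Gw/\kappa^2+1$.

Let $E=Z\ln Z$. By \eqref{eq:ell} and \eqref{eq:sums}, $\|\Pi_E^\perp\theta Q_w\|_2^2\lesssim(Z/E)^2\kappa$. Furthermore
\[
\|\Pi_E\theta Q_w\|_2^2\le\|\theta\Pi_E\theta\|_2\,\|\tilde\theta Q_w\tilde\theta\|_2\lesssim(\ell E)^{1/2}\|M\|_2 .
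\]
Altogether $\tr\theta^2Q_w\lesssim\kappa\big((G/(Z\ln^3Z))^{1/2}+\ln^{-2}Z\big)$. Since $\kappa/\ell=Z$, the claim follows.
\end{proof}

\section{Proof of Theorem \ref{th:corr}: Many-body estimate}\label{sec:corr}

\subsection{Normal ordering}

Let $\Psi\in H^1_0(\mathcal O^Z)$ be a normalized $Z$-electron state with $\langle H_Z\rangle\le E^{\rm S}(Z)+1$. Here $\langle\cdot\rangle$ denotes the expectation in $\Psi$. Let $\gamma$ be its density matrix, and put
\[
\nu=Q\gamma Q+P(1-\gamma)P,\qquad\cT=\tr|F|\nu=\tr F(\gamma-P),\qquad\cR=\cR(\nu).
\]
Since $\gamma^2\le\gamma$, we have $(\gamma-P)^2\le\nu$.

On Fock space let $c_{\mathsf p}=a(\psi_{\mathsf p})$ and $c_{\mathsf h}=a^*(\psi_{\mathsf h})$. These operators annihilate the Slater determinant $\Omega$ of $P$, and normal ordering refers to them. Put $H_0=\sum\omega_jc_j^*c_j$, so that $\langle H_0\rangle=\cT$. Let $c_+(x)$ and $c_-(x)$ be the fields annihilating particles and holes at $x$. Spin sums are understood.

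For $\beta=Q\beta P$ write
\[
b^*(\beta)=\dG(\beta)=\tfrac12\sum_{j,n}B_{jn}c_j^*c_n^*,\qquad f_j^*(\beta)=[c_j,b^*(\beta)]=\sum_nB_{jn}c_n^*,
\]
with $B$ antisymmetric. Then $\sum\omega_j\|f_j(\beta)\|^2=\|\cL^{1/2}\beta\|_2^2$, and $b(\beta)=\sum\omega_jf_j(\cL^{-1}\beta)c_j$. These facts and $[b(\beta),b^*(\beta)]\le\|\beta\|_2^2$ give
\begin{equation}\label{eq:b}
\|b(\beta)\Psi\|^2\le\|\cL^{-1/2}\beta\|_2^2\,\cT,\qquad\|b^*(\beta)\Psi\|^2\le\|b(\beta)\Psi\|^2+\|\beta\|_2^2 .
\end{equation}

For self-adjoint $y$ put $\hat y=\dG(y)-\tr Py$. Wick's theorem gives
\[
\langle\no{\hat y^2}\rangle=\langle\hat y^2\rangle-\|QyP\|_2^2-\tr y(Q-P)y(\gamma-P).
\]
Suppose that $y=y_0+\beta+\beta^*$ with $y_0=PgP+QgQ$ and $g$ a real function. In the last trace, the term quadratic in $y_0$ is $\tr y_0^2\nu\le\tr g^2\nu$. The term quadratic in $\beta$ is at most $2\|\beta\|_2^2$. The mixed terms are at most $2\|\beta\|_2^2+\|y_0(\gamma-P)\|_2^2$. Hence, for real $m$,
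\begin{equation}\label{eq:square}
\langle\no{(\hat y+m)^2}\rangle\ge\|(\hat y+m)\Psi\|^2-5\|\beta\|_2^2-2\tr g^2\nu .
\end{equation}

We use a smooth form of the Fefferman--de la Llave formula \cite{FL}. Fix a radial, non-increasing $g\in C_c^\infty(B_1)$ that is constant on $B_{1/2}$, normalized so that
\[
\frac1{|x-y|}=\int g_\lambda(x)g_\lambda(y)\,d\lambda,\qquad\lambda=(z,s),\quad g_\lambda(x)=g\Big(\frac{x-z}s\Big),\quad d\lambda=\frac{dz\,ds}{s^5}.
\]
Let $m_\lambda=\int g_\lambda(\rho_P-\rho_*)$ and $V_\lambda=\frac12\no{(\hat g_\lambda+m_\lambda)^2}$. Explicitly,
\begin{equation}\label{eq:V}
V_\lambda=\tfrac12\Big(\dG(g_\lambda)-\int g_\lambda\rho_*\Big)^2-\tfrac12\dG(g_\lambda^2)+\dG(g_\lambda Pg_\lambda)-\tfrac12\tr(g_\lambda P)^2,
\end{equation}
where $\tr(g_\lambda P)^2$ is the trace of the square. Integrating over $\lambda$ gives the identity
\begin{equation}\label{eq:H}
\langle H_Z\rangle=E^0-C_0Z+\cT+\int\langle V_\lambda\rangle\,d\lambda .
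\end{equation}
The integral converges absolutely. We may therefore cut it off at a small value of $s$, since no estimate below depends on that value.

Set $L=(\ln Z)^{1/4}$ and $s_0=\ell/L$. Define
\[
\cD=\frac12\int_{s>s_0}\Big(\int g_\lambda(\rho_\gamma-\rho_*)\Big)^2d\lambda,\qquad\cU=Z\ln Z+G+\cT+\cD .
\]
We shall discard errors that are $o(\cU)$.

\subsection{Long scales and the far region}

We first count the excitations. Let $R/8\le s\le R/4$ and $|z|\le s/4$. Then $g_\lambda=g(0)$ on $B_{R/32}$ and $g_\lambda=0$ outside $B_{R/2}$. Since $\int\rho_\gamma=\int\rho_*$,
\[
g(0)\int_{|x|>R/2}\rho_\gamma\le\int(g(0)-g_\lambda)\rho_\gamma\le CZ^{1/2}+\Big|\int g_\lambda(\rho_\gamma-\rho_*)\Big| .
\]
These $\lambda$ have measure $\asymp1/R$, so averaging gives $\int_{|x|>R/2}\rho_\gamma\lesssim Z^{1/2}+(R\cD)^{1/2}$. Also $\int_{|x|>R/2}\rho_P\lesssim Z^{1/2}$ and $\nu\le2\gamma+3P$. With Lemma \ref{lem:abs} we obtain $\tr\nu\lesssim\kappa+Z^{-1/2}\cT+(R\cD)^{1/2}$. Consequently
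\begin{equation}\label{eq:N}
s_0^{-1}\tr\nu+\ell^{-1}\int_{|x|>R/2}(\rho_\gamma+\rho_P)=o(\cU),\qquad\cR\lesssim\cU .
\end{equation}

\emph{The region $s\le s_0$, $|z|>R$.} Since $\dG(g_\lambda)^2\ge\dG(g_\lambda^2)$, \eqref{eq:V} gives
\[
\langle V_\lambda\rangle\ge-\int g_\lambda\rho_*\int g_\lambda\rho_\gamma-\frac12\Big(\int g_\lambda\rho_P\Big)^2 .
\]
Here $\int g_\lambda(\rho_*+\rho_P)\lesssim(s/\ell)^2$ by \eqref{eq:ball}. By \eqref{eq:N} this region contributes at least $-o(\cU)$.

\emph{The region $s>s_0$.} We claim that
\begin{equation}\label{eq:long}
\int_{s>s_0}\|Qg_\lambda P\|_2^2\,d\lambda\lesssim L^3Z .
\end{equation}
For $s\ge1$ the bound $\|Qg_\lambda P\|_2^2\le\int g_\lambda^2\rho_P$ gives $O(Z)$. For $s<1$, group the $\lambda$ by the dyadic sizes of $s$ and of $r=\max(|z|,s,\ell)$. Put $E=Z(\ell/r)^2$. By \eqref{eq:fsum} a group contributes at most a constant times
\[
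s^{-1}\int_O\rho_{P\Pi_E}+s^{-3}E^{-1}\int_O\rho_P ,
\]
where $O$ is the union of its balls.

If $r$ is much larger than $\max(s,\ell)$, then $|x|\asymp r$ on $O$. By \eqref{eq:hole} the contribution is $\lesssim(\ell/r)(\kappa/s+s^{-3})$. Otherwise $O\subset B_{Cr}$, and summing \eqref{eq:hole} over shells gives $\int_O\rho_{P\Pi_E}\lesssim\kappa$. The contribution is then $\lesssim\kappa/s+s^{-3}(r/\ell)^2$. Each dyadic $s$ thus gives $O(Z\ell/s+Z\ell^3/s^3)$, which proves \eqref{eq:long}.

Now \eqref{eq:square}, \eqref{eq:N} and \eqref{eq:long} show that
\begin{equation}\label{eq:longV}
\int_{s>s_0}\langle V_\lambda\rangle\,d\lambda\ge\cD-o(\cU).
\end{equation}

\subsection{Cells}

From now on all $\lambda$ have $|z|\le R$ and radius at most $s_0$. For $s=2^{-n}s_0$ and dyadic $r$, the \emph{cell} $c=(r,s)$ consists of those $\lambda=(z,s')$ with $s/2<s'\le s$ for which $r$ is the smallest dyadic radius not less than $|z|+s$. Then $s\le r\le8R$ and $\supp g_\lambda\subset B_r$. Moreover
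\[
\int_cd\lambda\lesssim r^3s^{-4},\qquad\int_cg_\lambda(x)\,d\lambda\lesssim s^{-1}.
\]

On $c$ we remove the pairs of very low energy. Put
\[
w_c=\ve(s/\ell)^{1/2},\qquad\beta_\lambda^0=\Pi_{w_c}Qg_\lambda P\Pi_{w_c},\qquad\beta_\lambda=Qg_\lambda P-\beta_\lambda^0,\qquad b_\lambda=b(\beta_\lambda).
\]
Write $\beta_\lambda=\sum_E\beta_\lambda^E$, where $E=2^nw_c$ with $n\ge1$, and $\beta_\lambda^E$ keeps the matrix elements with $E/2<\max(\omega_{\mathsf p},\omega_{\mathsf h})\le E$. Let $\sigma_c(E)$ be the Hilbert--Schmidt norm of the Gram kernel $\langle\beta_\lambda^E,\beta_{\lambda'}^E\rangle$ on $c\times c$. Define
\[
y_c(\xi)=\sum_E\frac{\sigma_c(E)}{E+\xi},\qquad\mathfrak h=\sum_cy_c(0).
\]

\begin{lemma}\label{lem:cells}
The following bounds hold.
\begin{enumerate}
\item[(a)] $\int\|\beta_\lambda^0\|_2^2\,d\lambda=o(Z\ln Z+G)$.
\item[(b)] $\mathfrak h=o(1)$, and for $\xi\ge Z$,
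\[
y_c(\xi)\lesssim(Z/\xi)^{1/2}\big(\zeta\,\{s\xi/k\}\min(1,\kappa^2/\xi)\big)^{1/8}.
\]
\item[(c)] $\int\|b_\lambda\Psi\|^2d\lambda=o(1)\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:hole} and \eqref{eq:fsum}, for $\lambda\in c$,
\begin{equation}\label{eq:x}
\|\beta_\lambda^E\|_2^2\lesssim\min\big(s^3\varrho(E),\,k^3s/E\big).
\end{equation}
We also have $\|\Pi_\ve g_\lambda\Pi_\ve\|_2^2\le\tr(g_\lambda\Pi_\ve)\|\Pi_\ve g_\lambda\Pi_\ve\|$. By Theorem \ref{th:local}(ii) and (iii),
\begin{equation}\label{eq:x0}
\int_c\|\Pi_\ve g_\lambda\Pi_\ve\|_2^2\,d\lambda\lesssim\Lambda^2\ve^2r^3\min(1,sk)^2\le Z\zeta^2\min(1,sk)^2 .
\end{equation}

(a) Fix a large $A$. By \eqref{eq:x0}, the cells with $\zeta<1/A$ contribute at most $CA^{-2}Z\ln Z$, with $C$ independent of $A$. The cells with $s>\ell/\ln^8Z$ contribute $O(Z\ln\ln Z)$. In the remaining cells $w_c\le w=Z/\ln^4Z$, and all $g_\lambda$ are supported where some cutoff $\theta$ at scale $\ell$ equals $1$. There
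\[
\int_c\|\beta_\lambda^0\|_2^2\,d\lambda\le\int_c\tr(g_\lambda Q_w)\|\Pi_\ve g_\lambda\Pi_\ve\|\,d\lambda\lesssim\ell^{-1}\min(1,sk)^2\tr(\theta^2Q_w).
\]
Sum over these cells, apply Lemma \ref{lem:thin}, and then let $A\to\infty$.

(b) Let $u=\int_cf(\lambda)g_\lambda\,d\lambda$. The Schwarz inequality gives $|u|^2\lesssim s^{-1}\int_c|f|^2g_\lambda\,d\lambda$. Hence $\|uP\Pi_E\|_2^2\lesssim s^2\varrho(E)\|f\|_2^2$, and the Gram operator has norm $\lesssim s^2\varrho(E)$. Therefore
\[
\sigma_c(E)^2\lesssim s^2\varrho(E)\int_c\|\beta_\lambda^E\|_2^2\,d\lambda .
\]
Insert \eqref{eq:x0} for $E\le\ve$ and \eqref{eq:x} for $E>\ve$. With \eqref{eq:id} this gives
\begin{equation}\label{eq:sigma}
\sigma_c(E)\lesssim\Big(\frac{\zeta s}\ell\Big)^{1/2}\times
\begin{cases}w_c,&E\le\ve,\\ \min(E,k/s)\min(1,k^2/E)^{1/2},&E>\ve .\end{cases}
\end{equation}
Since $k/(s\ve)\le\ell/(\zeta s)$, we get $y_c(0)\lesssim(\zeta s/\ell)^{1/2}\ln(\ell/(\zeta s))$. The sum over cells tends to zero because $s/\ell\le1/L$.

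For $\xi\ge Z$, the sum of the terms with $E\le\ve$ is dominated by the second line of \eqref{eq:sigma} at $E=\ve$, divided by $\ve+\xi$. The square of that line, with its prefactor, equals
\[
(\zeta k/\ell)\,E\,\{sE/k\}\min(1,k^2/E).
\]
Now use $\zeta k/\ell\le Z\zeta^{1/2}$, $k^2\le\kappa^2/\zeta$ and $E^{1/2}/(E+\xi)\le\xi^{-1/2}\{E/\xi\}^{1/2}$. Lower the exponents of the last two factors in the bound on $\sigma_c(E)$ from $\frac12$ to $\frac18$. Replacing $E$ by $\xi$ in them costs $\{E/\xi\}^{-1/4}$, so the sum over $E$ converges and gives (b).

(c) The operator $b(\beta_\lambda^E)$ is a sum of two terms of the form $\int g_\lambda(x)c'(x)c''(x)\,dx$. Here $c'$ is a field restricted to $\omega_j\le E$, and $c''$ is a field restricted to $E/2<\omega_j\le E$. We have $\|c'(x)\|^2\le\rho_{\Pi_E}(x)$ and $\int\|c''(x)\Psi\|^2dx\le2\cT/E$. This gives the first entry of the minimum below, and \eqref{eq:b} with \eqref{eq:x} gives the second:
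\[
\int_c\|b(\beta_\lambda^E)\Psi\|^2d\lambda\lesssim\cT\min\big(\alpha_c+s^2E^{1/2},\ Zs^{-3}E^{-2}\big),\qquad\alpha_c=s^2\Lambda k(\ell/s)^{1/2}.
\]
Since $s\le r$, we have $\alpha_c\lesssim(\zeta s/\ell)^{1/4}$. Also $Zs^{-3}w_c^{-2}$ is bounded by a power of $\ell/(\zeta s)$. Summing the square roots over $E$, we find
\[
\int_c\|b_\lambda\Psi\|^2d\lambda\lesssim\cT\Big((\zeta s/\ell)^{1/4}\ln^2\frac\ell{\zeta s}+sZ^{1/5}\Big).
\]
The sum of the brackets over all cells tends to zero.
\end{proof}

\subsection{Reduction to the pair term}

Let $\cQ^*=\frac12\int(b_\lambda^*)^2d\lambda$. We show that the sum over all cells satisfies
\begin{equation}\label{eq:red}
\int\langle V_\lambda\rangle\,d\lambda\ge2\Re\langle\cQ^*\rangle-o(\cU).
\end{equation}
Call a cell \emph{short} if $s\le\min(k^{-17/18},r/8)$. We drop the index $\lambda$.

\emph{Cells that are not short.} Write $\hat g+m=b+b^*+\mathsf d$. Then
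\[
V=\Re(b^*)^2+b^*b+2\Re(b^*\mathsf d)+\tfrac12\no{\mathsf d^2}.
\]
Apply \eqref{eq:square} to $\mathsf d$, and use $2|\langle b^*\mathsf d\rangle|\le2\|b\Psi\|^2+\frac12\|\mathsf d\Psi\|^2$. This gives
\[
\langle V\rangle\ge\Re\langle(b^*)^2\rangle-\|b\Psi\|^2-\tfrac52\|\beta^0\|_2^2-\tr g^2\nu .
\]
By Lemma \ref{lem:abs} and $k\gtrsim Z^{1/3}$,
\[
\int_c\tr g^2\nu\,d\lambda\lesssim s^{-1}\tr(1_{B_r}\nu)\lesssim Z^{-1/54}\cR .
\]
There are $O(\ln^2Z)$ such cells. The other two errors are covered by Lemma \ref{lem:cells}.

\emph{Short cells.} Let $\mathbf b=b(QgP)$, and let $d=\hat g-\mathbf b-\mathbf b^*$ be the number conserving part. Then
\[
V=\Re(\mathbf b^*)^2+\mathbf b^*\mathbf b+2\Re\mathbf b^*(d+m)+\tfrac12\no{d^2}+md+\tfrac12m^2 .
\]
Use \eqref{eq:split} with $E=k^{3/2}\ge\ve$. Since $\Lambda\le k^{1/3}$, we have $\rho_{\Pi_E}\lesssim k^{17/6}$ on $\supp g$. Put $\epsilon=(sk)^{3/2}k^{-1/12}\le1$. We use the following bounds, the first of which follows from \eqref{eq:b}:
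\begin{align*}
|\langle(\mathbf b^*)^2-(b^*)^2\rangle|&\lesssim\|\mathbf b\Psi\|^2+\|b\Psi\|^2+\|\beta^0\|_2^2,\\
2|\langle\mathbf b^*d\rangle|&\le\tfrac\epsilon2\big(\langle\no{d^2}\rangle+\tr g^2\nu\big)+2\epsilon^{-1}\|\mathbf b\Psi\|^2,\\
2|m\langle\mathbf b\rangle|&\le\tfrac14m^2+4\|\mathbf b\Psi\|^2,\\
|m\langle d\rangle|&\le\tfrac14m^2+4(\tr g\nu_<)^2+2|m|\tr g\nu_> .
\end{align*}
Put $n(x,y)=\|c_-(x)c_+(y)\Psi\|^2$. The particle--particle and hole--hole terms in $\no{d^2}$ are non-negative, and $\mathbf b=\int g(x)c_-(x)c_+(x)\,dx$. Hence
\[
\tfrac12\langle\no{d^2}\rangle\ge-\iint g(x)g(y)n(x,y)\,dx\,dy,\qquad\|\mathbf b\Psi\|^2\lesssim s^3\int g(x)n(x,x)\,dx .
\]

To bound $n$, split $c_+(y)$ at energy $E$. The low part has squared norm at most $\rho_{\Pi_E}(y)$. For the high part use $\|c_-(x)\|^2\le\rho_P(x)\lesssim k^3$. Thus, on $\supp g$,
\[
n(x,y)\lesssim k^{17/6}\big(\tilde\rho(x)+\tilde\rho(y)\big),\qquad\tilde\rho=\rho_{\nu_<}+k^{1/6}\rho_{\nu_>}.
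\]
Lemma \ref{lem:abs} and \eqref{eq:split} give $\int_{B_r}\tilde\rho\lesssim\cR/k$. Also $\tr g\nu_<\lesssim s^3k^{17/6}$. Therefore
\[
\int_c\Big(\|\mathbf b\Psi\|^2+\iint g(x)g(y)n(x,y)+(\tr g\nu_<)^2\Big)d\lambda\lesssim(sk)^2k^{-1/6}\cR .
\]
Furthermore $\int_c\tr g^2\nu\,d\lambda\lesssim\cR/(sk)$. By \eqref{eq:ball},
\[
\int_c|m|\tr g\nu_>\,d\lambda\lesssim\big(sk+(sk)^2\big)k^{-1/2}\cT .
\]
Apart from the errors covered by Lemma \ref{lem:cells}, a short cell therefore costs $O((sk)^{1/2}k^{-1/12}\cR)$. The sum over $s$ is $O(k^{-1/18}\cR)$, and the sum over $r$ is $O(Z^{-1/54}\cR)$. This proves \eqref{eq:red}.

\subsection{The pair term}

Let $E^{(2)}=\langle\cQ^*\Omega,H_0^{-1}\cQ^*\Omega\rangle$ be the second order energy.

\begin{lemma}\label{lem:pair}
$|\langle\cQ^*\rangle|^2\le\cT\big(E^{(2)}+o(1)\cR\big)$.
\end{lemma}

\begin{proof}
Put $u_{\lambda,t}=e^{-t\cL}\beta_\lambda$ and $S=\frac12\int_0^\infty\!\int b^*(u_{\lambda,t})^2d\lambda\,dt$. Then $[H_0,S]=\cQ^*$. With $T_j^*=[c_j,S]$ this reads $\cQ^*=\sum\omega_jc_j^*T_j^*$. Hence
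\[
|\langle\cQ^*\rangle|^2\le\cT\sum_j\omega_j\|T_j^*\Psi\|^2 .
\]
Each $T_j^*$ is a homogeneous cubic polynomial in the creation operators. Let $T_{jn}^*=c_nT_j^*+T_j^*c_n$. Normal ordering of $T_jT_j^*$ produces four terms. Those with no contraction and with two contractions are non-positive. The other two give
\[
\|T_j^*\Psi\|^2\le\|T_j^*\Omega\|^2+\sum_n\|T_{jn}\Psi\|^2 .
\]
We have $\sum\omega_j\|T_j^*\Omega\|^2=\langle S\Omega,H_0S\Omega\rangle=E^{(2)}$. Moreover
\[
T_{jn}^*=\int_0^\infty\!\!\int\big(B_{jn}b^*-f_j^*f_n^*\big)\,d\lambda\,dt,
\]
where $B$, $b$ and $f$ are those of $u_{\lambda,t}$. We bound the contributions of these two terms to $\sum_{j,n}\omega_j\|T_{jn}\Psi\|^2$.

By \eqref{eq:b}, the first contributes at most
\[
\cT\,\Big\|\frac{\cL^{1/2}\otimes\cL^{-1/2}}{\cL\otimes1+1\otimes\cL}\int\beta_\lambda\otimes\beta_\lambda\,d\lambda\Big\|^2
\le\cT\,\Big\|\int\cL^{-1/2}\beta_\lambda\otimes\cL^{-1/2}\beta_\lambda\,d\lambda\Big\|^2\lesssim\mathfrak h^2\cT .
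\]
In the last step we used the triangle inequality over cells. On each cell, the norm of $\int_cv_\lambda\otimes v_\lambda\,d\lambda$ is at most the Hilbert--Schmidt norm of the Gram kernel of $v_\lambda$.

For the second term, use the triangle inequality in $c$ and $t$. On a cell, $u_{\lambda,t}$ is a difference of two operators $\varphi_1(F)g_\lambda\varphi_2(F)$, with $|\varphi_1|,|\varphi_2|\le1$ independent of $\lambda$. So $f_n$ is a combination of bounded multiples of $\int g_\lambda(y)\psi_n(y)c_\varphi(y)\,dy$, or of the same with $\overline{\psi_n}$. Here $c_\varphi$ is a field smeared with $\varphi_1(F)$ or $\varphi_2(F)$. Bessel's inequality in $n$ gives
\[
\sum_{j,n}\omega_j\Big\|\int_cf_nf_j\Psi\,d\lambda\Big\|^2\lesssim s^{-2}\sup_{\lambda\in c}\|\cL^{1/2}u_{\lambda,t}\|_2^2\ \sup_{|\varphi|\le1}\tr\big(1_{B_r}\varphi(F)\nu\varphi(F)\big).
\]
The last factor is $\lesssim\cR/k$ by Lemma \ref{lem:abs}. Integrate the square root over $t$ and use \eqref{eq:x}. The second term thus contributes at most a constant times
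\[
\cR\,\Big(\sum_{c,E}\Big(\frac{s\varrho(E)}{kE}\Big)^{1/2}\Big)^2 .
\]
Finally, $s\varrho(E)/(kE)\le\ell\,(s/\min(r,\ell))^{1/2}\min(1,k^2/E)$. Hence this expression is $O(\ell\ln^4Z)\,\cR$.
\end{proof}

\subsection{The second order energy}

\begin{lemma}\label{lem:E2}
$E^{(2)}\le\big(\frac{q(1-\ln2)}{3\pi^2}+o(1)\big)Z\ln Z$.
\end{lemma}

\begin{proof}
\emph{Step 1. Reduction to the bulk.} By Wick's theorem,
\[
E^{(2)}=\int_0^\infty\!\!\iint\Big(\langle u_{\lambda,t},u_{\lambda',t}\rangle^2-\tr\big[(u_{\lambda,t}^*u_{\lambda',t})^2\big]\Big)d\lambda\,d\lambda'\,dt .
\]
In the first term take the modulus and apply Plancherel's theorem in $t$. In the second substitute $t=1/\xi$. This gives
\begin{equation}\label{eq:ring}
E^{(2)}\le\int_0^\infty\Big(\frac1{4\pi}\iint\mathcal X_\xi(\lambda,\lambda')^2d\lambda\,d\lambda'+\Big|\iint\mathcal Y_\xi(\lambda,\lambda')\,d\lambda\,d\lambda'\Big|\Big)d\xi,
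\end{equation}
where
\[
\mathcal X_\xi=2\Re\langle\beta_\lambda,(\cL-i\xi)^{-1}\beta_{\lambda'}\rangle,\qquad\mathcal Y_\xi=\xi^{-2}\tr\big[(u_{\lambda,1/\xi}^*u_{\lambda',1/\xi})^2\big].
\]
A pair of cells $c\times c'$ contributes $O(y_c(\xi)y_{c'}(\xi))$ to each of the two double integrals. For $\mathcal X_\xi$ this follows from H\"older's inequality in Schatten classes, since $(\cL+\xi)(\cL-i\xi)^{-1}$ is bounded. For $\mathcal Y_\xi$, the contribution is $\xi^{-2}$ times the scalar product of $\int_cu\otimes u$ and $\int_{c'}u\otimes u$, with the hole indices exchanged in one of them. By $e^{-E/\xi}\le\xi/(E+\xi)$, these vectors have norms at most $\xi y_c$ and $\xi y_{c'}$.

By Lemma \ref{lem:cells}(b), the integrand in \eqref{eq:ring} is $o(1)$ for all $\xi$. For $\xi\ge Z$ it is also $\lesssim(Z/\xi)\min(1,\kappa^2/\xi)^{1/4}$. So the frequencies outside
\begin{equation}\label{eq:range}
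Z^{1+\delta}\le\xi\le Z^{4/3-\delta}
\end{equation}
contribute at most $C\delta Z\ln Z+O(Z)$.

For $\xi$ in \eqref{eq:range}, let $\mathcal I$ be the union of the cells with $\zeta\ge1/A$ and $\{s\xi/k\}\ge1/A$. Restricting both variables to $\mathcal I$ changes the integrand by at most $CA^{-1/8}Z/\xi$, with $C$ independent of $A$. The set $\mathcal I$ consists of boundedly many cells, on which $s\asymp s_\xi:=\kappa/\xi$. All $g_\lambda$ with $\lambda\in\mathcal I$ are supported where some cutoff $\theta$ at scale $\ell$ equals $1$. It suffices to prove, for fixed $A$ and $\delta$ and uniformly in \eqref{eq:range}, that
\begin{equation}\label{eq:goal}
\iint_{\mathcal I^2}|\mathcal Y_\xi|=o\Big(\frac Z\xi\Big),\qquad\iint_{\mathcal I^2}\mathcal X_\xi^2\le\Big(\frac{4q(1-\ln2)}\pi+o(1)\Big)\frac Z\xi .
\end{equation}

\emph{Step 2. The exchange term.} Write $u_\lambda=u_{\lambda,1/\xi}$. The operator $\int_{\mathcal I}u_\lambda u_\lambda^*\,d\lambda$ has norm $\lesssim1/s_\xi$. By \eqref{eq:sums} its trace is $\lesssim\ell\xi/s_\xi$. Therefore
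\[
\iint_{\mathcal I^2}|\mathcal Y_\xi|\le\xi^{-2}\Big\|\int_{\mathcal I}u_\lambda u_\lambda^*\,d\lambda\Big\|_2^2\lesssim\frac Z\xi\Big(\frac\xi{\kappa^2}\Big)^2,
\]
which is the first claim in \eqref{eq:goal}.

\emph{Step 3. The response function.} Replacing $\beta_\lambda$ by $Qg_\lambda P$ changes the $L^2(\mathcal I^2)$ norm of $\mathcal X_\xi$ by $O(Z/\xi)=o((Z/\xi)^{1/2})$, by \eqref{eq:x0}. The kernel then becomes $\chi_\xi(g_\lambda,g_{\lambda'})$, where
\[
\chi_\xi(u,Y)=\tr\big(u(\cL-i\xi)^{-1}[Y,P]\big).
\]
Write $g_\lambda=\theta^2g_\lambda$, extend the integrals over $z$ and $z'$ to $\R^3$, and use Plancherel's theorem. It remains to estimate
\begin{equation}\label{eq:planch}
\iint\hat v(\eta)\hat v(\eta')\,\big|\chi_\xi(\theta^2e^{-i\eta'\cdot x},\theta^2e^{i\eta\cdot x})\big|^2\frac{d\eta\,d\eta'}{(2\pi)^6}.
\end{equation}
Here $\hat v(\eta)=\int s|\hat g(s\eta)|^2ds$, integrated over an interval on which $s\asymp s_\xi$. Thus
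\[
\hat v(\eta)\le4\pi/|\eta|^2,\qquad\hat v(\eta)\lesssim s_\xi^2(1+s_\xi|\eta|)^{-n}\quad\text{for every }n .
\]
The error bounds below hold up to a fixed power of $1+s_\xi|\eta|$. We omit this factor, since it is absorbed by the decay of $\hat v$.

Fix $\eta$ and put
\[
a(p)=\frac{\chi_0(p)}{\eta\cdot p-i\xi},\qquad A_\eta=\theta e^{i\eta\cdot x}a(p)\theta,\qquad(\cL-i\xi)A_\eta=\theta^2e^{i\eta\cdot x}+Y .
\]
Apply \eqref{eq:comm} to $\xi a$, and \eqref{eq:high} to the term containing $1-\chi_0$. In the adjoint of that term, shifting $\chi_0$ by $\eta$ costs $O(|\eta|/\kappa)$. Since $Z/\xi$, $\xi/\kappa^2$ and $\ell$ are at most $Z^{-\delta}$, we obtain
\[
\|Y\psi_{\mathsf h}\|+\|Y^*\psi_{\mathsf h}\|\lesssim Z^{-\delta}[\psi_{\mathsf h}].
\]
For a function $u$ supported in $\Sigma$, \eqref{eq:hole} and \eqref{eq:sums} then give
\[
|\chi_\xi(u,Y)|\lesssim Z^{-\delta}\sum_{\mathsf h}\frac{\|u\psi_{\mathsf h}\|\,[\psi_{\mathsf h}]}{\omega_{\mathsf h}+\xi}\lesssim Z^{-\delta}(\kappa\ell)^{1/2}\ln Z\,\|u\|_2 .
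\]
By Plancherel's theorem in $\eta'$, the contribution of $Y$ to \eqref{eq:planch} is $\lesssim s_\xi\kappa\ell Z^{-2\delta}\ln^2Z=o(Z/\xi)$.

The main term is $\chi_\xi(u,(\cL-i\xi)A_\eta)=\tr P[u,A_\eta]$. Let $\check a(x-y)$ be the kernel of $a(p)$. Write $u(x)-u(y)$ as an integral of $\nabla u$ over the segment from $y$ to $x$. Then $\tr P[u,A_\eta]=\int\nabla u\cdot J_\eta$, with
\[
J_\eta(z)=\int_0^1\!\!\int w\,\check a(w)\,e^{i\eta\cdot x}\theta(x)\theta(y)\tr_{\C^q}P(y,x)\,dw\,dt,\qquad y=z-tw,\quad x=y+w .
\]
Take $u=\theta^2e^{-i\eta'\cdot x}$. Since $|\eta'|^2\hat v(\eta')\le4\pi$ and $s_\xi|\nabla\theta|=o(1)$, Plancherel's theorem bounds the main term of \eqref{eq:planch} by
\begin{equation}\label{eq:J}
(4\pi+o(1))\int\hat v(\eta)\|J_\eta\|_2^2\,\frac{d\eta}{(2\pi)^3}.
\end{equation}

\emph{Step 4. Evaluation.} The function $J_\eta$ is linear in $P$. By the Schwarz inequality in $w$,
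\[
\|J_\eta\|_2\lesssim\|w\check a\|_2\|\theta P\theta\|_2\lesssim(\kappa Z)^{1/2}/\xi,
\]
and this bound makes \eqref{eq:J} of order $Z/\xi$. By the same inequality and Lemma \ref{lem:weyl}(a), replacing $P(y,x)$ by $\Gamma_x(w)1_{\C^q}$ changes $J_\eta$ by $o((\kappa Z)^{1/2}/\xi)$ in $L^2$.

The function $\check a$ decays rapidly on the scale $1/\kappa$, which is $o(s_\xi)$ and $o(\ell)$. With an error of the same size we may thus replace $x$ and $y$ by $z$ in $\theta$, in $k_F$ and in $e^{i\eta\cdot x}$. What remains is
\[
J^0_\eta(z)=\frac{iq}{(2\pi)^3}\,\theta(z)^2e^{i\eta\cdot z}\int_{|p|<k_F(z)}\nabla a(p)\,dp .
\]
The divergence theorem gives the Lindhard expression
\[
|J^0_\eta|=\frac{q\,\theta^2k_F}{2\pi^2|\eta|}\,\mathfrak l\Big(\frac\xi{|\eta|k_F}\Big),\qquad\mathfrak l(\tau)=\int_0^1\frac{t^2\,dt}{t^2+\tau^2}.
\]
We have
\[
\int_0^\infty\mathfrak l(\tau)^2d\tau=\frac\pi2\int_0^1\!\!\int_0^1\frac{tt'}{t+t'}\,dt\,dt'=\frac\pi3(1-\ln2),\qquad\int k_F^3=\frac{6\pi^2Z}q .
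\]
Using $\hat v\le4\pi/|\eta|^2$ and $\theta\le1$, we conclude that \eqref{eq:J} is at most
\[
\frac{2q^2}{\pi^4\xi}\int k_F^3\int_0^\infty\mathfrak l^2+o\Big(\frac Z\xi\Big)=\Big(\frac{4q(1-\ln2)}\pi+o(1)\Big)\frac Z\xi .
\]
This proves \eqref{eq:goal}. The integral of $1/\xi$ over \eqref{eq:range} is less than $\frac13\ln Z$. Letting $Z\to\infty$, and then $A\to\infty$ and $\delta\to0$, proves the lemma.
\end{proof}

\subsection{Conclusion}

Combining \eqref{eq:H}, the estimate in the far region, \eqref{eq:longV} and \eqref{eq:red}, we have
\[
\langle H_Z\rangle\ge E^0+\cT+\cD+2\Re\langle\cQ^*\rangle-o(\cU).
\]
Fix $0<\tau<1$. Lemma \ref{lem:pair} and \eqref{eq:N} give
\[
2|\langle\cQ^*\rangle|\le(1-\tau)\cT+(1-\tau)^{-1}E^{(2)}+o(\cU).
\]
For large $Z$, the terms $\tau\cT+\cD$ absorb the errors $o(\cT+\cD)$. Therefore
\[
E^{\rm S}(Z)\ge E^0-(1-\tau)^{-1}E^{(2)}-o(Z\ln Z+G).
\]
Theorem \ref{th:corr} follows from Lemma \ref{lem:E2} on letting $\tau\to0$. \qed

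\section{Proof of Theorem \ref{th:main}: Lower bound}\label{sec:end}

Subtract the upper bound on $E^{\rm M}$ in Theorem \ref{th:gain} from the lower bound on $E^{\rm S}$ in Theorem \ref{th:corr}. The reference energy cancels, and
\[
E^{\rm S}(Z)-E^{\rm M}(Z)\ge(1-o(1))\,G-\Big(\frac{q(1-\ln2)}{3\pi^2}+o(1)\Big)Z\ln Z .
\]
The coefficient of $G$ is positive for large $Z$, so we may insert $G\ge(\frac1{4\pi^2}-o(1))Z\ln Z$. This gives \eqref{eq:main}. For $q=2$ the constant is $(8\ln2-5)/(12\pi^2)$, which is positive since $\ln2>\frac58$. For $q=1$ it is larger. \qed

\begin{thebibliography}{99}\small
\bibitem{Ba} V. Bach, Error bound for the Hartree--Fock energy of atoms and molecules, Commun. Math. Phys. 147 (1992), 527--548.
\bibitem{BLLS} V. Bach, E. H. Lieb, M. Loss, J. P. Solovej, There are no unfilled shells in unrestricted Hartree--Fock theory, Phys. Rev. Lett. 72 (1994), 2981--2983.
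\bibitem{BB} M. A. Buijse, E. J. Baerends, An approximate exchange-correlation hole density as a functional of the natural orbitals, Mol. Phys. 100 (2002), 401--421.
\bibitem{BCGP} K. Burke, A. Cancio, T. Gould, S. Pittalis, Locality of correlation in density functional theory, J. Chem. Phys. 145 (2016), 054112.
\bibitem{CHN} M. R. Christiansen, C. Hainzl, P. T. Nam, The correlation energy of the electron gas in the mean-field regime, arXiv:2405.01386.
\bibitem{DK} C. Davis, W. M. Kahan, The rotation of eigenvectors by a perturbation III, SIAM J. Numer. Anal. 7 (1970), 1--46.
\bibitem{Er} R. M. Erdahl, Representability, Int. J. Quantum Chem. 13 (1978), 697--718.
\bibitem{FL} C. Fefferman, R. de la Llave, Relativistic stability of matter I, Rev. Mat. Iberoam. 2 (1986), 119--213.
\bibitem{FS} C. Fefferman, L. A. Seco, On the Dirac and Schwinger corrections to the ground-state energy of an atom, Adv. Math. 107 (1994), 1--185.
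\bibitem{FLSS} R. L. Frank, E. H. Lieb, R. Seiringer, H. Siedentop, M\"uller's exchange-correlation energy in density-matrix-functional theory, Phys. Rev. A 76 (2007), 052517.
\bibitem{FMNS} R. L. Frank, L. Meng, P. T. Nam, H. Siedentop, Eigenvalue asymptotics of M\"uller minimizers for atoms and molecules, arXiv:2604.18386.
\bibitem{FNV} R. L. Frank, P. T. Nam, H. Van Den Bosch, The maximal excess charge in M\"uller density-matrix-functional theory, Ann. Henri Poincar\'e 19 (2018), 2839--2867; arXiv:1608.05625.
\bibitem{GB} M. Gell-Mann, K. A. Brueckner, Correlation energy of an electron gas at high density, Phys. Rev. 106 (1957), 364--368.
\bibitem{GS} G. M. Graf, J. P. Solovej, A correlation estimate with applications to quantum systems with Coulomb interactions, Rev. Math. Phys. 6 (1994), 977--997.
\bibitem{HPR} C. Hainzl, M. Porta, F. Rexze, On the correlation energy of interacting fermionic systems in the mean-field regime, Commun. Math. Phys. 374 (2020), 485--524.
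\bibitem{KR} H. Kunz, R. Rueedi, Atoms and quantum dots with a large number of electrons: the ground-state energy, Phys. Rev. A 81 (2010), 032122.
\bibitem{LS} E. H. Lieb, B. Simon, The Thomas--Fermi theory of atoms, molecules and solids, Adv. Math. 23 (1977), 22--116.
\bibitem{Mo} C. S. Morawetz, Time decay for the nonlinear Klein--Gordon equation, Proc. Roy. Soc. A 306 (1968), 291--296.
\bibitem{Mu} A. M. K. M\"uller, Explicit approximate relation between reduced two- and one-particle density matrices, Phys. Lett. A 105 (1984), 446--452.
\bibitem{Si09} H. Siedentop, Das asymptotische Verhalten der Grundzustandsenergie des M\"ullerfunktionals f\"ur schwere Atome, J. Phys. A 42 (2009), 085201.
\bibitem{Si26} H. Siedentop, Two correlation scales in homogeneous density-matrix functionals: the M\"uller logarithm and the sharp Cs\'anyi--Arias asymptotics, arXiv:2611.18018.
\bibitem{So} A. V. Sobolev, Eigenvalue asymptotics for the one-particle density matrix, Duke Math. J. 171 (2022), 3481--3513.
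\end{thebibliography}

\end{document}
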